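\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\ttr}{t_{\rm transit}}
\newcommand{\tin}{t_{\rm in}}
\newcommand{\tout}{t_{\rm out}}
\newcommand{\eps}{\varepsilon}

\title{Traversable Asymptotically Flat Wormholes with\\ Optimal Transit Times and Power-Law Fragility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study four-dimensional asymptotically flat wormholes held open by 1+1 conformal fields that run on loops through the throat. Fu, Grado-White, and Marolf showed perturbatively that such a wormhole, with mouths a distance $d$ apart, can be crossed in a time $d+\text{logs}$, but that disturbances exponentially small in $d$ prevent the crossing. Using the semiclassical equations of a near-extremal throat and treating back-reaction to all orders, we construct wormholes that keep the logarithmic delay and yet tolerate an energy proportional to $d^{-2}$, thrown into either mouth at any time during the crossing. We also show that their delay is optimal. If the mouths have extremal radius $r_e$ and are no heavier than black holes of surface gravity $\kappa$, then in every quantum state the transit time exceeds the exterior light travel time by at least $\frac{2}{\kappa}\,{\rm arcsinh}\frac{16\kappa r_e^3}{G_Nc}$, where $c$ is the total central charge. Our solutions approach this value, including its constant term, when the argument is large. The same inequality, applied to mouths below extremality, is saturated by the wormhole of Maldacena, Milekhin, and Popov.
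\end{abstract}

\section{Introduction}

Matter obeying the null energy condition (NEC) cannot hold a wormhole open \cite{FSW}. Quantum fields can, and controlled examples are known both in anti-de Sitter space \cite{GJW,MSY2,MQ} and in asymptotically flat space \cite{MMP,FGM,MM}. Such wormholes are not expected to provide shortcuts \cite{Wall,GJW}. One would then like to know how close they can come to doing so, and how delicate a wormhole must be in order to come close.

The asymptotically flat examples have two oppositely charged mouths at a separation $d$. Their negative energy comes from 1+1 conformal fields, of total central charge $c$, on loops that pass through the throat and close up outside. We write $D$ for the time light takes to travel between the mouths along the exterior part of the shortest loop. It equals $d$ plus the logarithmic Shapiro delay. We call $\ttr-D$ the \emph{delay} of a signal sent through the throat. For mouths of extremal radius $r_e$ it is useful to define
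\begin{equation}
C=\frac{r_e^3}{G_N},\qquad \nu=\frac{c}{12\pi},\qquad k=\frac{\nu}{2C}.
\end{equation}
A near-extremal black hole of surface gravity $\kappa$ has mass $C\kappa^2/2$ above extremality, and $k$ is the rate at which it radiates this mass into the loops.

Two kinds of example are available. The first is static, and is due to Maldacena, Milekhin, and Popov (MMP) \cite{MMP}. For loops of equal length, the transit time $\pi\ell$ is found by minimizing $\frac{C}{\ell^2}+\frac{c}{24\ell}-\frac{\pi c}{6(\pi\ell+D)}$; see \cite{EGMT}. The ratio $\pi\ell/D$ tends to one at large $D$ \cite{EGMT}, and expanding to the next order gives a delay $48\pi C/c=2/k$. The binding energy falls only as a power of $d$. The delay, however, is of order $r_eS/c$, where $S$ is the entropy of a mouth.

The second kind was found by Fu, Grado-White, and Marolf (FGM) \cite{FGM}, who computed first-order back-reaction on a pair of non-extremal black holes in the Hartle-Hawking state. A well-timed signal is then delayed by only about $\frac{2}{\kappa}\ln\frac{C\kappa}{c}$. This is twice a scrambling time, as one might anticipate from \cite{GJW,MSY2}. The cost is that a disturbance of relative size $e^{-\kappa d/2}$ closes the wormhole. It was also left open whether one could do better. In four dimensions the Shapiro delay defeats the usual causality argument, and both \cite{FGM} and \cite{EGMT} point out the lack of a sharp local bound on transit times. Energy inequalities have been applied to wormholes in \cite{FR,LL,Kontou}, but we know of no such bound in the literature.

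Here we address both problems for near-extremal throats, without expanding in the back-reaction. We first show that if neither mouth ever lies more than $C\kappa^2/2$ above extremality, then every signal, in every quantum state and with any time dependence, obeys
\begin{equation}
\label{eq:main1}
\ttr\ \ge\ D+\frac{2}{\kappa}\,{\rm arcsinh}\frac{16C\kappa}{c}.
\end{equation}
Additional matter is allowed as long as it obeys the NEC. The main ingredient is a sharp bound on the null energy along a geodesic that is \emph{not} achronal, which we obtain by adapting the reparametrization method of Flanagan \cite{Flanagan} and of Fewster and Hollands \cite{FH}.

We then construct wormholes that approach \eqref{eq:main1} and whose fragility is only a power of the separation. Fix $\kappa$ with $\eps\equiv k/\kappa\le1/4$, and for the moment take the loops to have equal length. For every sufficiently large $D$ we find a solution with
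\begin{equation}
\label{eq:main2}
\ttr=D+\frac{2}{\kappa}\left[\ln\frac{32C\kappa}{c}+O\!\left(\eps\ln\frac1\eps\right)\right].
\end{equation}
The signal still gets through, with its arrival shifted by at most $1/\kappa$, if radiation of total energy
\begin{equation}
\label{eq:main3}
\Delta E\le\frac{c}{K\kappa D^2}
\end{equation}
is thrown into the mouths at arbitrary times during the crossing. The constant $K$ is large, but it does not depend on $D$. These wormholes thus replace the factor $e^{-\kappa d/2}$ of \cite{FGM} by $d^{-2}$, while their delay is smaller than that of the static wormholes by a factor of about $\eps\ln(1/\eps)$.

The construction is suggested by the derivation of \eqref{eq:main1}, in which the mass of the exit mouth matters only just before the signal emerges. In \cite{FGM} that mouth is hot throughout the crossing, so it amplifies disturbances for a time of order $d$. We instead keep it extremal for all but a fixed final interval, during which it heats up by the time reverse of evaporation.

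Section \ref{sec:stress} describes the setting and bounds the null energy. Section \ref{sec:back} derives \eqref{eq:main1}--\eqref{eq:main3}, allowing loops of unequal length. Section \ref{sec:disc} discusses consequences and limitations. Appendix \ref{sec:app} gives a weaker bound that does not require the throat to be near extremality.

\section{Stress-energy along the signal}
\label{sec:stress}

Call the mouths $L$ and $R$. As in \cite{FGM}, they may be held at rest by cosmic strings running to infinity, so that the exterior has a Killing time $t$. Loop $i$ carries a unitary conformal field theory with central charge $c_i=12\pi\nu_i$ for each chirality, and $c=\sum_ic_i$. Examples are fermion zero modes on compact cosmic strings and the lowest Landau level fermions of \cite{MMP}.\footnote{FGM model the transverse fluctuations of a string as free fields. What we need is that the fields pass a mouth without reflection, which at low frequency is most easily arranged for fermions; see \cite{FFT}.} Light travels the exterior part of loop $i$ in a time $D_i=D+\Delta_i$, with $D>0$ and $\Delta_i\ge0$. We assume that the worldsheet of each loop is globally hyperbolic.

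The throat is nearly AdS$_2\times S^2$. As in \cite{MMP}, its dynamics reduces to Jackiw-Teitelboim gravity for $\Phi=r_e(r-r_e)/G_N$, where $r$ is the area radius:
\begin{equation}
\label{eq:JT}
ds^2=-\frac{4r_e^2\,dU\,dV}{(1+UV)^2},\qquad
-\nabla_a\nabla_b\Phi+g_{ab}\left(\nabla^2\Phi-\frac{\Phi}{r_e^2}\right)=T_{ab}.
\end{equation}
Here $T_{ab}$ is the expected stress tensor integrated over the sphere, and constant terms proportional to $g_{ab}$ have been absorbed into $\Phi$. The mouths are the two boundaries of AdS$_2$. Near either one,
\begin{equation}
\label{eq:bc}
ds^2\to r_e^2\,\frac{-dt^2+dz^2}{z^2},\qquad \Phi\to\frac{C}{z}\qquad(z\to0),
\end{equation}
which determines a trajectory $V(t)=-1/U(t)$ for that mouth. Its mass above extremality then satisfies \cite{AP,MSY1,EMV}
\begin{equation}
\label{eq:balance}
E=-C\{V,t\},\qquad \dot E=J_{\rm in}-J_{\rm out},
\end{equation}
where $\{\,,\}$ is the Schwarzian derivative and $J_{\rm in},J_{\rm out}$ are the energy fluxes into and out of the mouth. Both $\ttr$ and $D_i$ are measured between the surfaces $z=0$. The same time-dependent equations with $D_i=0$ were used in \cite{MS} to study the collapse of the MMP wormhole.

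These are the leading equations for $\kappa r_e\to0$ and $c\to\infty$ at fixed $\kappa$, $k$ and $D_i$. In this limit one neglects non-spherical modes, four-dimensional quantum fields, and fluctuations of $T_{ab}$. We make no further approximation in the main text.

We call rays of constant $V$ right-moving. They run from $L$ to $R$ through the throat. Left-moving rays have constant $U$, run from $R$ to $L$ through the throat, and return to $R$ through the exterior. On a given loop, the rays of one chirality form a circle, which we may identify with a Cauchy slice. For a local coordinate $x$ on this circle, let $T_{xx}$ be the expected chiral stress tensor in the flat frame defined by $x$. It transforms as
\begin{equation}
\label{eq:anomaly}
T_{xx}=y'(x)^2\,T_{yy}-\frac{\nu_i}{2}\{y,x\}.
\end{equation}
If $x$ is an affine parameter along a null geodesic crossing the rays, then $T_{xx}$ is the physical null energy on that geodesic. If $x=t$, it is the exterior flux. Summing over loops, the right-moving flux at a mouth is therefore
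\begin{equation}
\label{eq:flux}
J=\dot V^2\,T_{VV}+kE,
\end{equation}
and similarly for the left-moving flux with $V\to U$.

We use three standard consequences of the positivity of energy and the unitary action of circle diffeomorphisms \cite{FH}. First, for any orientation-preserving diffeomorphism $y$ from the circle to $\mathbb{R}\cup\{\infty\}$ there is a state with $T_{yy}=0$, which we call the $y$-vacuum. Second, if $p$ is a coordinate on the whole circle with period $P$, no state has less than the Casimir energy:
\begin{equation}
\label{eq:casimir}
\oint T_{pp}\,dp\ \ge\ -\frac{\pi^2\nu_i}{P}.
\end{equation}
In a fixed smooth periodic coordinate $x$, the left-hand side is $\oint(\chi^2T_{xx}+\nu_i\chi'^2)\,dx$ with $\chi=(dp/dx)^{-1/2}$. By approximation, \eqref{eq:casimir} thus also holds when $p$ is only $C^2$ and piecewise smooth. Third, for real $f$ supported in a proper sub-arc,
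\begin{equation}
\label{eq:FH}
\int\left(f^2\,T_{xx}+\nu_if'^2\right)dx\ \ge\ 0.
\end{equation}

Now let $\gamma$ be a radial null geodesic that enters $L$ at $\tin$ and leaves $R$ at $\tout=\tin+\ttr$. No causal curve entering at the same time can cross the throat faster. Choose coordinates so that $\gamma$ is the line $V=0$, on which $U\in\mathbb{R}$ is affine. At each mouth define $\psi=(dU/dt)^{-1/2}$. Since $U=-1/V$ there, $\psi_L$ has a simple zero at $\tin$ and $\psi_R$ has a simple zero at $\tout$. Also $T_{UU}=O(U^{-4})$ at the ends of $\gamma$, because $1/U$ is a smooth label for the rays there.

A left-moving ray on loop $i$ meets $\gamma$ twice precisely when it leaves $L$ after $\tin$ and then reaches $R$ before $\tout$. (If such a ray failed to meet $\gamma$ just before or just after this exterior trip, there would be a closed causal curve.) The relevant rays leave $L$ at $\tin+\xi$, with
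\begin{equation}
0<\xi<\delta_i,\qquad \delta_i\equiv\ttr-D_i .
\end{equation}
If $\delta_i\le0$ there are none, and every compact interval of $U$ is a proper sub-arc of the circle. Applying \eqref{eq:FH} to $f(U/n)$ with $f(0)=1$ and letting $n\to\infty$ gives
\begin{equation}
\label{eq:anec}
\int_\gamma T^{(i)}_{UU}\,dU\ge0\qquad(\delta_i\le0).
\end{equation}

Suppose instead that $\delta_i>0$, and assume for now that no ray meets $\gamma$ three times. Then $\gamma$ covers the arc $0<\xi<\delta_i$ twice and the rest of the circle once. We choose $p$ so that $\partial_p$ is the sum of $\partial_U$ over the crossings. That is, $dp=dU$ off the arc, while on the arc
\begin{equation}
\label{eq:p}
dp=\frac{d\xi}{\psi_L(\tin+\xi)^2+\psi_R(\tout-\delta_i+\xi)^2}.
\end{equation}
This coordinate is $C^2$ because $\psi_L^2$ and $\psi_R^2$ vanish quadratically at the respective ends of the arc. Let $P_i$ be the $p$-length of the arc, so that $P_i\le P$.

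Along $\gamma$, write $dp/dU=\sigma^2$. Off the arc $\sigma=1$. On the arc, $\sigma=\sin\theta$ at the first crossing and $\sigma=\cos\theta$ at the second, where $\theta=\arctan(\psi_L/\psi_R)$ runs from $0$ to $\pi/2$. Equation \eqref{eq:anomaly} becomes
\begin{equation}
T^{(i)}_{UU}\,dU=\left(\sigma^2\,T_{pp}-\nu_i\,\sigma\,\partial_p^2\sigma\right)dp .
\end{equation}
Since $\sigma$ is $C^1$ and vanishes at both ends of $\gamma$, we may integrate by parts. Adding the two crossings then yields
\begin{equation}
\int_\gamma T^{(i)}_{UU}\,dU=\oint T_{pp}\,dp+\nu_i\int_{\rm arc}(\partial_p\theta)^2\,dp .
\end{equation}
By \eqref{eq:casimir} the first term is at least $-\pi^2\nu_i/P_i$. By the Cauchy-Schwarz inequality the second is at least $\pi^2\nu_i/(4P_i)$. Hence, in every state,
\begin{equation}
\label{eq:chronal}
\int_\gamma T^{(i)}_{UU}\,dU\ \ge\ -\frac{\pi c_i}{16P_i}.
\end{equation}

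This argument used only the way in which $\gamma$ covers the circle of rays. It therefore also applies to the horizon of the FGM background at any surface gravity. There the rays are identified by $U\sim-U_*^2/U$ for a constant $U_*$, so that $p=U_*\arctan(U/U_*)$ and $P=P_i=\pi U_*/2$. The bound is $-c/(8U_*)$, and the Hartle-Hawking state attains it.\footnote{The value quoted in \cite{FGM} is half of this. The integral there is taken over $0<u_c<2\pi$, whereas the full horizon is $-2\pi<u_c<2\pi$.}

\section{Back-reaction and Stability}
\label{sec:back}

We first convert \eqref{eq:chronal} into a bound on the transit time. We then construct solutions that approach this bound, modify them so that the exit mouth starts out extremal, and study their response to disturbances.

\subsection{Geodesics and the minimal delay}
\label{sec:bound}

Let $\alpha=\dot\psi_L(\tin)>0$ and $\beta=-\dot\psi_R(\tout)>0$. For small $\xi$, the ray that leaves $L$ at $\tin+\xi$ meets $\gamma$ at $z\simeq\xi/2$ and $U\simeq-1/(\alpha^2\xi)$. By \eqref{eq:bc}, $\Phi\simeq-2C\alpha^2U$ as $U\to-\infty$. In the same way $\Phi\simeq2C\beta^2U$ as $U\to+\infty$. On $\gamma$, equation \eqref{eq:JT} reads $\partial_U^2\Phi=-T_{UU}$, so
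\begin{equation}
\label{eq:sumrule}
2C(\alpha^2+\beta^2)=-\int_\gamma T_{UU}\,dU\ \le\ -\sum_i\int_\gamma T^{(i)}_{UU}\,dU .
\end{equation}
The inequality allows for any further matter that obeys the NEC.

If $\ttr\le D$, then \eqref{eq:anec} holds for every loop and contradicts \eqref{eq:sumrule}. So every signal, in either direction, has $\ttr>D$. This lets us dispose of triple crossings. Between its first and third meetings with $\gamma$, a ray travels twice through the exterior and once through the whole throat. That passage through the throat takes less than $\ttr-2D$. Let $t_{\min}\ge D$ be the infimum of the transit times of all signals in both directions. Then there are no triple crossings when
\begin{equation}
\label{eq:fast}
\ttr\le t_{\min}+2D,
\end{equation}
and in particular when $\ttr\le3D$.

Take such a signal and let $\delta=\ttr-D$. Suppose that
\begin{equation}
\label{eq:mass}
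E_L\le\tfrac12C\kappa^2\ \text{ on }[\tin,\tin+\delta],\qquad
E_R\le\tfrac12C\kappa^2\ \text{ on }[\tout-\delta,\tout].
\end{equation}
Here $\kappa^2$ may have either sign. By \eqref{eq:balance}, each $\psi$ obeys $\ddot\psi=\frac{E}{2C}\psi$. Sturm comparison then gives, for $0<\xi\le\delta$,
\begin{equation}
0<\psi_L(\tin+\xi)\le\alpha W(\xi),\qquad 0<\psi_R(\tout-\xi)\le\beta W(\xi),\qquad
W(\xi)\equiv\frac2\kappa\sinh\frac{\kappa\xi}{2}.
\end{equation}
Inserting this in \eqref{eq:p}, we find
\begin{equation}
P_i\ \ge\ \int_0^{\delta_i}\frac{d\xi}{\alpha^2W(\xi)^2+\beta^2W(\delta_i-\xi)^2}=\frac{\pi}{2\alpha\beta\,W(\delta_i)}.
\end{equation}
To evaluate the integral, note that $\alpha\beta W(\delta_i)$ times the integrand is the derivative of $\arctan\frac{\alpha W(\xi)}{\beta W(\delta_i-\xi)}$. The right-hand side of \eqref{eq:chronal} is thus at least $-\frac18c_i\alpha\beta W(\delta_i)$. Using \eqref{eq:anec} for the remaining loops and $\alpha^2+\beta^2\ge2\alpha\beta$ in \eqref{eq:sumrule}, we conclude that any signal satisfying \eqref{eq:fast} and \eqref{eq:mass} obeys
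\begin{equation}
\label{eq:bound}
\sum_{i:\ D_i<\ttr}c_i\,W(\ttr-D_i)\ \ge\ 32\,C .
\end{equation}

For real $\kappa$ the function $W$ is increasing, and \eqref{eq:main1} follows. For $\kappa>0$ we may also use $W(\xi)<e^{\kappa\xi/2}/\kappa$ to obtain
\begin{equation}
\label{eq:logbound}
\ttr\ge D+\frac2\kappa\ln\Lambda,\qquad \Lambda\equiv\frac{32C\kappa}{c_{\rm eff}},\qquad c_{\rm eff}\equiv\sum_ic_i\,e^{-\kappa\Delta_i/2}.
\end{equation}
If the mass bound holds at all times, then \eqref{eq:main1} and \eqref{eq:logbound} hold for signals with transit times arbitrarily close to $t_{\min}$, and hence for all signals.

The MMP wormhole provides a check. For $D_i\to0$ it has $\ttr=\pi\ell$ and $E_L=E_R=-C/(2\ell^2)$, with $\ell=16C/c$ \cite{MMP}. Thus $\kappa=i/\ell$ and $W(\ttr)=2\ell$, and \eqref{eq:bound} is an equality.

\subsection{Back-reaction to all orders}
\label{sec:hot}

We now fix $\kappa\ge4k$ together with the $c_i$ and $\Delta_i$. Note that $\Lambda\ge4/(3\pi\eps)>3/2$. It is convenient to use a separate clock at each mouth, with $s=t$ at $L$ and $s=t-D$ at $R$. A left-moving ray on loop $i$ then leaves $L$ at $s=\hat s-\Delta_i/2$ and reaches $R$ at $s=\hat s+\Delta_i/2$, which defines a label $\hat s$ for the ray.

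We take $T_{VV}=0$, and we put the left-movers of loop $i$ in the vacuum of
\begin{equation}
\label{eq:y}
y_i=-\frac{e^{\kappa\Delta_i/2}}{Y(\kappa\hat s)}.
\end{equation}
Here $Y$ is the odd, increasing function given for $x\ge0$ by $Y(x)=e^x-\omega(x-X)e^{-x}$. The cutoff $\omega$ is a fixed smooth function that decreases from $1$ to $0$ on $[0,1]$ and is constant elsewhere, and $X$ is a large constant. As $X\to\infty$ we have $Y\to2\sinh x$, which reproduces the left-moving exterior flux of the state used in \cite{FGM}. We first find the trajectories of the mouths, and afterwards check that they come from a consistent state and geometry.

Set $x=\kappa s$. By \eqref{eq:anomaly}, the flux into $R$ is $\nu\kappa^2[\frac14-B(x)]$ and the flux out of $L$ is $\nu\kappa^2[\frac14-B(-x)]$, where
\begin{equation}
B(x)=\sum_i\frac{c_i}{c}\,B_0\!\left(x-\frac{\kappa\Delta_i}{2}\right),\qquad B_0=\frac14+\frac12\{Y,x\}.
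\end{equation}
The function $B_0$ is even and vanishes for $|x|\ge X+1$. By \eqref{eq:flux}, the right-moving flux at either mouth is $kE$. The energy balance \eqref{eq:balance} is therefore linear, and it is solved by
\begin{equation}
\label{eq:q}
E_R(s)=E_L(-s)=2C\kappa^2\left[\tfrac14-q(x)\right],\qquad q(x)=\eps\int_{-\infty}^xe^{-\eps(x-x')}B(x')\,dx'.
\end{equation}
To find the trajectories, let $u=e^x$ and $\rho=q/u^2$, and define $m(u)$ by
\begin{equation}
\label{eq:m}
m''=-\rho\,m,\qquad m(0)=1,\qquad m'(0)=0 .
\end{equation}
The chain rule for the Schwarzian shows that
\begin{equation}
\label{eq:traj}
U_R(s)=-U_L(-s)=\int_0^{u}\frac{du'}{m(u')^2}
\end{equation}
has the energies \eqref{eq:q}. Suppose that $m$ has a first zero at $u_0=e^{\kappa\delta/2}$. Then $V_L$ vanishes at $s=-\delta/2$ and $V_R$ vanishes at $s=\delta/2$. The geodesic $V=0$ therefore traverses the wormhole with $\ttr=D+\delta$, and $\delta$ is independent of $D$.

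We locate $u_0$ first for $X=\infty$, where $B_0=\frac34\,{\rm sech}^2x$. Using $\Delta_i\ge0$ and $\int e^{-x}\,{\rm sech}^2x\,dx=\pi$ in \eqref{eq:q} gives
\begin{equation}
\label{eq:rho}
0<\rho\le\frac{3\eps}{2(1+u^2)},\qquad
A\equiv\int_0^\infty\rho\,du=\frac{3\pi\eps}{4(1+\eps)}\,\frac{c_{\rm eff}}{c}=\frac{1}{(1+\eps)\Lambda}.
\end{equation}
If $m>0$ on $[0,u_1)$, then $m$ is concave there and $1-u/u_1\le m\le1$. Consequently
\begin{align}
1\ \ge\ 1-m(u_1)&=\int_0^{u_1}(u_1-u)\,\rho\,m\,du\ >\ \int_0^{u_1}(u_1-2u)\,\rho\,du\nonumber\\
&\ge\ Au_1-\frac{3\eps}{2}\left[1+\ln(1+u_1^2)\right].
\end{align}
This fails for large $u_1$, so $m$ does have a zero. At $u_1=u_0$ the first integral equals $1$ and is less than $Au_0$. Thus
\begin{equation}
\label{eq:twosided}
1<Au_0<1+\frac{3\eps}{2}\left[1+\ln(1+u_0^2)\right].
\end{equation}
Since $u_0>1$ and $\ln u_0\le\ln A^{-1}+Au_0-1$, this implies
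\[
(1-3\eps)(Au_0-1)<\tfrac{3\eps}{2}\left(1+\ln2+2\ln A^{-1}\right).
\]
We conclude that
\begin{equation}
\label{eq:delta}
\delta=\frac2\kappa\Big[\ln\Lambda+O(\eps\ln\Lambda)\Big],
\end{equation}
with a purely numerical implied constant. This matches \eqref{eq:logbound}, and for equal loops it is \eqref{eq:main2}.

For finite $X$ we have $|B_0|\le\text{const}\times e^{-2|x|}$ uniformly in $X$. So $\rho$ is uniformly bounded and converges pointwise as $X\to\infty$, and $m$ converges in $C^1$ on compact intervals. Its first zero is simple and therefore converges too. We may thus fix a finite $X>\kappa\delta/2$ for which the strict inequalities \eqref{eq:twosided} still hold with the same $A$, and for which $q>0$ on $|s|\le\delta/2$. Then \eqref{eq:delta} holds, and so does the mass condition \eqref{eq:mass}.

It remains to check the state and the geometry. Take $D\ge2\delta$, and let $\Sigma$ be a Cauchy slice that lies at $t=-\delta/2$ in the exterior. This is the moment at which the signal enters. The left-moving rays on $\Sigma$ are of three kinds. Those with $U<0$ are assigned a label $\hat s>(\Delta_i-\delta)/2$ by the trajectory $U_L$. Next comes the ray $U=0$. The rest, which have $U>0$ or lie in the exterior, are assigned a label $\hat s\le(\Delta_i-\delta)/2$ by their time of arrival at $R$. For small $|U|$ we have $U_R=e^{\kappa s}$ and $U_L=-e^{-\kappa s}$, so \eqref{eq:y} gives $y_i=U$ on both sides of $U=0$. Hence $y_i$ is smooth and winds exactly once around $\mathbb{R}\cup\{\infty\}$, and the $y_i$-vacuum exists.

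For the right-movers we need $T_{VV}=0$ only on the rays that are in the throat on $\Sigma$, or that enter $L$ by $s=\delta$. Because $D>3\delta/2$, these form a proper sub-arc of each circle. We extend the coordinate $V$ from this arc to a diffeomorphism $y_+$ and use the $y_+$-vacuum. The choice of extension has no effect on the past of the event at which the signal emerges.

Finally, for any $T_{UU}(U)$ and $T_{VV}(V)$, equation \eqref{eq:JT} is solved by (see \cite{AP})
\begin{align}
\label{eq:dilaton}
(1+UV)\,\Phi=C\kappa(1-UV)&-\int_0^U(U-U')(1+U'V)\,T_{UU}(U')\,dU'\nonumber\\
&-\int_0^V(V-V')(1+UV')\,T_{VV}(V')\,dV'.
\end{align}
Insert $T_{UU}=-\frac12\sum_i\nu_i\{y_i,U\}$ and $T_{VV}=0$. For small $|U|$ both integrals vanish, and \eqref{eq:bc} gives $U_R=e^{\kappa s}$ and $U_L=-e^{-\kappa s}$, in agreement with \eqref{eq:traj}. Both \eqref{eq:traj} and the trajectories defined by \eqref{eq:dilaton} satisfy the ordinary differential equations \eqref{eq:balance} and \eqref{eq:flux}, so they agree everywhere. We have therefore found an exact solution.

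\subsection{An initially extremal exit}
\label{sec:cold}

In the solution above, $R$ is in equilibrium at surface gravity $\kappa$ for all $s\le-s_1$, where $s_1=(X+1)/\kappa$. We now replace this part of its history and leave the rest unchanged. Let $\tau=-s_1-s$ run into the past, and use primes for $d/d\tau$. We will arrange that $R$ evaporates as $\tau$ increases. This is the process studied in \cite{EMV,AEMM}, except that we shape the flux so that extremality is reached in a finite time.

We keep $y_i=U$ for $0\le U\le e^{-\kappa s_1}$. For a ray that is still in the exterior on $\Sigma$, $U$ now means the value it will have on reaching the new trajectory of $R$. Then $T_{UU}(U)$ is unchanged, and the flux into $R$ is $kE_R$. For the right-movers we keep $y_+=V$ for $V\ge V_R(-s_1)$. On the rays that leave $R$ earlier we instead continue $y_+$ by
\begin{equation}
\frac{y_+''}{y_+'}=-2h(\tau),
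\end{equation}
where $h$ is smooth and equals $-\kappa/2$ for $\tau\le0$. Any such $h$ makes $y_+$ finite and monotonic on the relevant sub-arc, and so defines a state. The flux out of $R$ is $\nu(h'+h^2)$, and \eqref{eq:balance} becomes
\begin{equation}
\label{eq:cool}
E_R'+kE_R=\nu(h'+h^2),\qquad\text{or}\qquad
\left[e^{k\tau}(E_R-\nu h)\right]'=\nu\,e^{k\tau}\,h(h-k).
\end{equation}

Let $h$ rise monotonically from $-\kappa/2$ to $k/2$ in a time $1/(2\kappa)$, stay there for a time $\Theta$, and then fall monotonically to zero in a time $1/(2\kappa)$. We use a fixed smooth profile for both ramps. After the second ramp, $e^{k\tau}E_R$ has the constant value
\begin{equation}
\frac{\nu\kappa^2}{4k}+\frac{\nu\kappa}{2}+\nu\int_0^{\Theta+1/\kappa}e^{k\tau}\,h(h-k)\,d\tau .
\end{equation}
Since $h(h-k)\ge-k^2/4$, this is positive for $\Theta=0$. It tends to $-\infty$ as $\Theta\to\infty$, because $h(h-k)=-k^2/4$ on the plateau and $h(h-k)\le0$ on the second ramp. We choose $\Theta$ so that it vanishes, which gives $\Theta=\frac2k\ln\frac1\eps+O(1/k)$. Then
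\begin{equation}
\label{eq:extremal}
E_R=J_{\rm in}=J_{\rm out}=0\quad\text{for }s\le-s_2,\qquad s_2\equiv s_1+\Theta+1/\kappa .
\end{equation}
The mouth is never appreciably hotter than before. Indeed, $h(h-k)$ is largest at $h=-\kappa/2$, so \eqref{eq:cool} shows that $E_R-\nu h$ never exceeds its value at $\tau=0$. Thus $E_R\le\frac12C\kappa^2(1+2\eps+2\eps^2)$ for $\tau\ge0$.

We must check that the new trajectory stays in the range $0<U\le e^{-\kappa s_1}$, that is, that $V_R$ remains finite. Let $g=-V_R''/(2V_R')$, so that $g'+g^2=E_R/(2C)$ and $g(0)=-\kappa/2$. From \eqref{eq:cool}, the combination $w=g'-k(h-g)$ obeys
\begin{equation}
w'=-2gw+k(h-g)^2,\qquad w(0)=0 .
\end{equation}
Hence $w\ge0$. It follows that $g'+kg\ge kh\ge-k\kappa/2$, and so $g\ge-\kappa/2$. Since also $g'\le E_R/(2C)$, the function $g$ is finite at all $\tau$, and so is $V_R$.

The geometry is again given by \eqref{eq:dilaton}. The new $T_{VV}$ is supported at $V\le V_R(-s_1)$, so $\Phi$ is unchanged at larger $V$. The exterior left-movers that we altered reach $R$ before $s=-s_1<-\delta/2$, so they are part of the data on $\Sigma$ and put no condition on $L$. The transit time is therefore still exactly $D+\delta$. On $\Sigma$ the clock at $R$ reads $s=-\delta/2-D$. For
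\begin{equation}
D\ge D_0\equiv\max(s_2,2\delta),
\end{equation}
the exit mouth is thus extremal when the signal is sent, and it stays so until a time $s_2+\delta/2$ before the signal emerges. None of $\delta$, $s_2$ and $D_0$ depends on $D$.

\subsection{Response to disturbances}
\label{sec:stab}

Now suppose that, to the future of $\Sigma$, extra radiation falls radially into the mouths. Its fluxes $j_L,j_R\ge0$ have arbitrary time dependence and total energy $\Delta E$. We denote the solution of section \ref{sec:cold} by bars, and write the disturbed trajectory of either mouth as $V=\bar V(\phi(s))$. Initially $\phi=s$, $\dot\phi=1$, $\ddot\phi=0$ and $E=\bar E$. The signal emerges when $\phi_R$ reaches $\delta/2$.

The rays that leave $R$ with $V<0$, and those that leave $L$ with $U<0$, were already in the throat on $\Sigma$. Their $T_{VV}(V)$ and $T_{UU}(U)$ are therefore undisturbed, and they include none of the extra radiation. Equations \eqref{eq:balance} and \eqref{eq:flux} then give, at each mouth, the exact equations
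\begin{equation}
\label{eq:pert}
C\{\phi,s\}=\dot\phi^2\bar E(\phi)-E,\qquad
\dot E=J_{\rm in}+j-kE-\dot\phi^2\left[\bar J_{\rm out}(\phi)-k\bar E(\phi)\right].
\end{equation}
The flux $J_{\rm in}$ is undisturbed at $L$ for $s\le\delta$, and at $R$ for $s\le-\delta/2$, since those rays were in the exterior on $\Sigma$.

Consider first the long interval $s\le-s_2$ at $R$, whose duration is at most $D$. As long as $\phi\le-s_2$, equation \eqref{eq:extremal} reduces \eqref{eq:pert} to
\begin{equation}
\dot E=j_R-kE,\qquad \dot a+a^2=\frac{E}{2C},\qquad a\equiv-\frac{\ddot\phi}{2\dot\phi}.
\end{equation}
The first equation gives $0\le E\le\Delta E$ and $\int E\,ds\le\Delta E/k$. The second, with $a=0$ initially, then gives $0\le a\le\Delta E/\nu$. Since $\dot\phi=\exp(-2\int a\,ds)$, we obtain
\begin{equation}
\label{eq:drift}
|\ddot\phi|\le\frac{2\Delta E}{\nu},\qquad
0\le1-\dot\phi\le\frac{2D\,\Delta E}{\nu},\qquad
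0\le s-\phi\le\frac{D^2\Delta E}{\nu}.
\end{equation}
In particular $\phi\le s$, so the condition $\phi\le-s_2$ holds throughout. The long wait thus produces a timing error that grows only quadratically with $D$.

The rest of the evolution takes place within $-s_2\le s\le\delta$ and does not involve $D$. Use units with $\kappa=1$, in which $D\ge1$, and let $\eta=\kappa D^2\Delta E/c$. Regard \eqref{eq:pert} as a first-order system for $(\phi-s,\dot\phi,\ddot\phi,E/C)$. The functions $\bar E/C$ and $\bar J_{\rm out}/C$, continued past $s=\delta/2$ by \eqref{eq:q}, are bounded by numerical constants together with their first derivatives. The system therefore has a numerical Lipschitz constant near the undisturbed solution. The forcing terms obey $\int j\,ds/C\le2k\Delta E/\nu=O(\eta)$.

At $L$ there is no initial deviation, so Gr\"onwall's inequality bounds the deviation by $\eta\,e^{O(\kappa s_2)}$, provided this quantity is small. The flux leaving $L$ on each loop is a smooth function of the same variables, so the change in $J_{\rm in}/C$ at $R$ obeys a bound of the same form. By \eqref{eq:drift}, the deviation of $R$ at $s=-s_2$ is $O(\eta)$. A second use of Gr\"onwall's inequality then gives $|\phi_R-s|\le\eta\,e^{O(\kappa s_2)}$. When this is small, $\phi_R$ reaches $\delta/2$ at a correspondingly shifted time.

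Restoring units, we conclude that there is a constant $K=e^{O(\kappa s_2)}$, independent of $D\ge D_0$, such that the signal emerges whenever $\Delta E\le c/(K\kappa D^2)$, and that
\begin{equation}
\left|\ttr-D-\delta\right|\ \le\ \frac{KD^2\,\Delta E}{c}\ \le\ \frac1\kappa .
\end{equation}
This establishes \eqref{eq:main3}.

\section{Discussion}
\label{sec:disc}

We have determined the shortest delay of a near-extremal wormhole supported by conformal fields on loops, given the mass of its mouths. It is $\frac2\kappa\ln\Lambda$, up to a relative error $O(k/\kappa)$. The logarithm found in \cite{FGM} therefore cannot be removed by a better choice of state, by non-perturbative back-reaction, or by adding matter that obeys the NEC. The exponential sensitivity to the separation, on the other hand, can be removed at no cost in transit time.

The bound also shows that the mouths must be heated to achieve a short delay. If neither ever exceeds the extremal mass, then \eqref{eq:main1} with $\kappa\to0$ gives a delay of at least $32C/c$. The static wormholes with equal loops have delays of $16\pi C/c$ at small $D$ and $48\pi C/c$ at large $D$. Excitations that keep both mouths at or below extremality can thus improve on them only by a factor of order one.

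FGM asked whether excited states of the MMP wormhole could have transit times as short as theirs. In that system the loops are magnetic field lines. A line leaving a mouth at a small angle $\vartheta$ from the axis encloses a fraction $\vartheta^2/4$ of the flux, and it is longer than the axis by an amount of order $\vartheta^2d$. Hence $c_{\rm eff}\sim c/(\kappa d)$ for $\kappa d\gg1$. Since \eqref{eq:delta} holds uniformly in the $\Delta_i$, the MMP system has states with $\ttr=D+O(\kappa^{-1}\ln(\kappa d/\eps))$, although its static state has $\ttr>2d$. The answer is thus affirmative if one allows excitations that lift the mouths above extremality.

Our results have several limitations. They are statements about the semiclassical throat equations of section \ref{sec:stress}. We have not computed corrections in $1/c$ or $\kappa r_e$, and at finite values of these parameters such corrections will limit the range of $D$. The initial state is specially prepared and, as in \cite{FGM}, the signal must be properly timed. We make no claim that the wormhole stays open afterwards. Finally, our estimate of $K$ is exponential in $\kappa s_2$, which is at least of order $\eps^{-1}\ln\eps^{-1}$. In effect we have replaced $d$ in the exponent of \cite{FGM} by the time needed to heat one mouth, so the gain appears when $d$ is much longer than that time. It would be interesting to know whether this remaining cost is unavoidable, and whether the short crossings can be made to recur.

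\appendix

\section{Counterpoint: no shortcuts far from extremality}
\label{sec:app}

The sharp bound \eqref{eq:bound} relied on the AdS$_2$ geometry. Here we show that the weaker statement that the wormhole is not a shortcut holds for a general time-dependent, spherically symmetric throat. The argument is local, so it is unaffected by the infrared Shapiro delay.

Let the loops be spread uniformly over the spheres, and let all other matter obey the NEC. Let $\gamma$ be a radial null geodesic from a sphere $r=r_1$ around $L$ to a sphere $r=r_1$ around $R$. We use primes for derivatives with respect to its affine parameter $\lambda$. The Raychaudhuri equation bounds the total null energy of the conformal fields by
\begin{equation}
T_{\lambda\lambda}\le-\frac{r\,r''}{G_N}.
\end{equation}
We make two assumptions. First, $r^2\ge3G_N\nu$ along $\gamma$, as is needed anyway for a semiclassical description. Second, $r\le r_1/2$ except in an initial and a final collar. In each collar $r$ runs monotonically between $r_1/2$ and $r_1$, and $|r'|$ varies by at most a factor of two. This is a mild condition, since $r'$ is constant in a Reissner-Nordstr\"om exterior.

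Suppose that $\gamma$ arrives no later than light sent between the same spheres, at the same moment, along the exterior part of any loop. Then no left-moving ray meets the interior of $\gamma$ twice. The function $f=1/r-1/r_1$ vanishes at both ends of $\gamma$, so by approximation we may use it in \eqref{eq:FH}. Summing over loops and integrating by parts gives
\begin{equation}
\label{eq:app}
0\ \le\ \int\left(-rr''f^2+G_N\nu f'^2\right)d\lambda
=\int r'^2\left(\frac{1}{r_1^2}-\frac{1}{r^2}+\frac{G_N\nu}{r^4}\right)d\lambda .
\end{equation}
Between the collars the last bracket is at most $(\frac14-1+\frac13)/r^2$, which is negative. A collar in which the minimum of $|r'|$ is $v$ contributes at most
\begin{equation}
v\left(-\frac{1}{2r_1}+\frac{14\,G_N\nu}{3r_1^3}\right),
\end{equation}
and this is negative because $r_1^2\ge12G_N\nu$. This contradicts \eqref{eq:app}, so the trip through the throat takes strictly longer than the fastest trip outside.

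\begin{thebibliography}{99}

\bibitem{FSW} J.~L.~Friedman, K.~Schleich and D.~M.~Witt, \emph{Topological censorship}, arXiv:gr-qc/9305017.

\bibitem{GJW} P.~Gao, D.~L.~Jafferis and A.~C.~Wall, \emph{Traversable wormholes via a double trace deformation}, arXiv:1608.05687.

\bibitem{MSY2} J.~Maldacena, D.~Stanford and Z.~Yang, \emph{Diving into traversable wormholes}, arXiv:1704.05333.

\bibitem{MQ} J.~Maldacena and X.-L.~Qi, \emph{Eternal traversable wormhole}, arXiv:1804.00491.

\bibitem{MMP} J.~Maldacena, A.~Milekhin and F.~Popov, \emph{Traversable wormholes in four dimensions}, arXiv:1807.04726.

\bibitem{FGM} Z.~Fu, B.~Grado-White and D.~Marolf, \emph{Traversable asymptotically flat wormholes with short transit times}, arXiv:1908.03273.

\bibitem{MM} J.~Maldacena and A.~Milekhin, \emph{Humanly traversable wormholes}, arXiv:2008.06618.

\bibitem{Wall} A.~C.~Wall, \emph{The generalized second law implies a quantum singularity theorem}, arXiv:1010.5513.

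\bibitem{EGMT} R.~Emparan, B.~Grado-White, D.~Marolf and M.~Toma\v{s}evi\'c, \emph{Multi-mouth traversable wormholes}, arXiv:2012.07821.

\bibitem{FR} L.~H.~Ford and T.~A.~Roman, \emph{Quantum field theory constrains traversable wormhole geometries}, arXiv:gr-qc/9510071.

\bibitem{LL} S.~Leichenauer and A.~Levine, \emph{Upper and lower bounds on the integrated null energy in gravity}, arXiv:1808.09970.

\bibitem{Kontou} E.-A.~Kontou, \emph{Wormhole restrictions from quantum energy inequalities}, arXiv:2405.05963.

\bibitem{Flanagan} \'E.~\'E.~Flanagan, \emph{Quantum inequalities in two dimensional Minkowski spacetime}, arXiv:gr-qc/9706006.

\bibitem{FH} C.~J.~Fewster and S.~Hollands, \emph{Quantum energy inequalities in two-dimensional conformal field theory}, arXiv:math-ph/0412028.

\bibitem{FFT} B.~Freivogel, A.~Fumagalli and M.~Toma\v{s}evi\'c, \emph{How traversable is a traversable wormhole?}, arXiv:2606.12528.

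\bibitem{AP} A.~Almheiri and J.~Polchinski, \emph{Models of AdS$_2$ backreaction and holography}, arXiv:1402.6334.

\bibitem{MSY1} J.~Maldacena, D.~Stanford and Z.~Yang, \emph{Conformal symmetry and its breaking in two dimensional nearly anti-de Sitter space}, arXiv:1606.01857.

\bibitem{EMV} J.~Engels\"oy, T.~G.~Mertens and H.~Verlinde, \emph{An investigation of AdS$_2$ backreaction and holography}, arXiv:1606.03438.

\bibitem{MS} R.~Mondal and A.~Sadhukhan, \emph{Collapse threshold of a four-dimensional traversable wormhole and its consequences for echoes}, arXiv:2511.22671.

\bibitem{AEMM} A.~Almheiri, N.~Engelhardt, D.~Marolf and H.~Maxfield, \emph{The entropy of bulk quantum fields and the entanglement wedge of an evaporating black hole}, arXiv:1905.08762.

\end{thebibliography}

\end{document}
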